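\documentclass[11pt]{scrartcl}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage{natbib}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\renewcommand{\emptyset}{\varnothing}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\one}{\mathbf{1}}

\title{Tight Envy Bounds for the Reachability of Fair Allocations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Two allocations of indivisible goods that are envy-free up to one good (EF1) need not be reachable from each other through EF1 allocations.
We determine, up to constant factors, how much envy must be tolerated to guarantee reachability.
For $n$ agents with additive utilities, any two EF1 allocations with the same bundle sizes are joined by a sequence of exchanges that maintains envy-freeness up to $\Delta+O(\sqrt n)$ goods, where $\Delta$ is the difference between the largest and smallest bundle size.
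If goods can be transferred, then $O(\sqrt n)$ goods suffice for any two EF1 allocations.
These sequences can be computed in polynomial time, and both bounds are tight.
In particular, no constant relaxation of EF1 guarantees reachability, even with transfers.
We also prove that it is PSPACE-hard to distinguish instances in which EF1 can be maintained from those in which envy of $\Omega(\sqrt n)$ goods is unavoidable.
Finally, three goods suffice for fractionally Pareto optimal endpoints when both operations are allowed, while for chores the order $\sqrt n$ is replaced by $n$.
\end{abstract}

\section{Introduction}

The theory of fair division explains how resources can be shared among agents who value them differently.
For indivisible goods, its standard benchmark is \emph{envy-freeness up to one good (EF1)}: an agent who prefers someone else's bundle should stop doing so once a single good is taken out of that bundle.
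Every instance has an EF1 allocation, and simple procedures such as round-robin find one \citep{LMMS04,Budish11}.
Allowing $k$ goods to be taken out gives the weaker notion EF$k$.

Often an allocation is already in place, and it can be changed only a little at a time.
\citet{IKSY24} modeled this situation as a \emph{reachability} problem, in which one EF1 allocation must be turned into another by exchanging one pair of goods in each step.
They showed that EF1 cannot always be maintained along the way, and that deciding whether it can is PSPACE-complete.
They then asked whether reachability is restored when the intermediate allocations only have to be EF$k$ for a small $k$.
They also proposed a variant in which a good can be transferred without anything being given in return.

In this paper, we find the order of the smallest such $k$ in both models.
It does not depend on the number of goods or on the magnitude of the utilities.
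With transfers, it is $\Theta(\sqrt n)$, where $n$ is the number of agents.
With exchanges alone, it is $\Theta(\sqrt n+\Delta)$, where $\Delta$ is the largest difference between two bundle sizes.

Two recent papers are closest to ours.
\citet{FS26} proved that for all $n\ge2$ and $k$, some pair of EF1 allocations with the same bundle sizes admits no EF$k$ exchange path.
They obtained positive results in special cases: EF2 exchange paths between outcomes of recursively balanced picking sequences and, when transfers are permitted, EF1 paths for identical utilities and EF2 paths for binary utilities.
\citet[Thm.~3.4]{MS26}, who studied reconfiguration together with temporal fair division, showed that for $n\ge 3$ the impossibility for exchanges persists with identical utilities and envy-free endpoints.\footnote{Only part of that paper was available to us, and our comparison is limited to the cited theorem.}
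Both counterexamples use bundle sizes whose differences grow with $k$.
Our upper bound shows that this feature is unavoidable.
Related models, in which any fair allocation is an acceptable destination, were considered by \citet{CNR25} and \citet{YIKS25}.

Our proofs use discrepancy theory, which has been applied to fair division among groups \citep{MS22} and with externalities \citep{CDNS26}.
In those models, bounds of order $\sqrt n$ measure how badly the \emph{existence} of EF1 allocations fails.
Here the same order arises for individual agents without externalities, where existence poses no difficulty.

\subsection{Our Contributions}

\begin{table}[t]
\centering
\begin{tabular}{llll}
\toprule
 & & exchanges & transfers\\
\midrule
goods & sufficient & $\Delta+O(\sqrt n)$ (Th.~\ref{thm:main}) & $O(\sqrt n)$ (Th.~\ref{thm:transfer})\\
 & necessary & $\max\{\Omega(\sqrt n),\Delta\}$ (Th.~\ref{thm:sqrt}, \ref{thm:spread}) & $\Omega(\sqrt n)$ (Th.~\ref{thm:sqrt})\\
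\midrule
chores & sufficient & $\Delta+O(n)$ (Th.~\ref{thm:choresup}) & $O(n)$ (Th.~\ref{thm:choresup})\\
 & necessary & $\Omega(n)$ (Th.~\ref{thm:choreslow}) & $\Omega(n)$ (Th.~\ref{thm:choreslow})\\
\bottomrule
\end{tabular}
\caption{Values of $k$ that are sufficient and necessary to guarantee an EF$k$ path between EF1 allocations, for $n\ge4$ agents. In the exchange column, the two allocations have the same bundle sizes, and these differ by at most $\Delta$.}
\label{tab:results}
\end{table}

The model is given in Section~\ref{sec:prelim}, and Table~\ref{tab:results} lists our main bounds.

Section~\ref{sec:exchanges} concerns exchanges.
We first construct envy-free allocations with equal bundle sizes and utilities in $\{0,1,2\}$ between which every path incurs envy of $\Omega(\sqrt n)$ goods.
We then prove our main theorem: a path with envy of at most $\Delta+O(\sqrt n)$ goods always exists and can be computed in polynomial time.
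The coefficient of $\Delta$ is optimal, and $n$ can be replaced by the number of distinct utility functions.
We also show that it is PSPACE-hard to tell whether there is an EF1 path or every path needs $\Omega(\sqrt n)$ goods.
This strengthens the hardness theorem of \citet{IKSY24} to an inapproximability result whose order is optimal for equal bundle sizes.

Section~\ref{sec:transfers} concerns transfers.
Here the term $\Delta$ disappears and the answer is $\Theta(\sqrt n)$, whether or not exchanges are also allowed.
With both operations, any two EF1 allocations that are fractionally Pareto optimal are joined by an EF3 path.
Appendix~\ref{app:chores} shows that chores require a relaxation that is linear in $n$.

\section{Preliminaries}\label{sec:prelim}

There is a set $N=\{1,\dots,n\}$ of $n\ge2$ agents and a set $M$ of $m$ goods.
Agent $i$ has utility $u_i(g)\ge0$ for good $g$.
For any function $w$ on goods, we write $w(S)=\sum_{g\in S}w(g)$; in particular, utilities are additive.
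We denote by $d\le n$ the number of distinct utility functions.
In statements about running time, utilities are rational.

A \emph{partial allocation} $\cR=(R_1,\dots,R_n)$ consists of pairwise disjoint subsets of $M$, called \emph{bundles}.
The goods outside these bundles form its \emph{pool}, and $\cR$ is an \emph{allocation} if the pool is empty.
For an integer $k\ge0$, we say that $\cR$ is \emph{EF$k$} if for all $i,j\in N$ there is $T\subseteq R_j$ with $|T|\le k$ and $u_i(R_i)\ge u_i(R_j\setminus T)$.
Thus EF$0$ means envy-free.
If an EF$k$ and an EF$k'$ partial allocation use disjoint sets of goods, then their bundlewise union is EF$(k+k')$.

The \emph{size vector} of an allocation $\cA$ is $(s_1,\dots,s_n)$ with $s_i=|A_i|$, and its \emph{spread} is $\max_i s_i-\min_i s_i$.
In an \emph{exchange}, two agents swap one good each.
In a \emph{transfer}, one agent hands one good to another.
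A sequence of allocations is an \emph{exchange path}, a \emph{transfer path}, or a \emph{mixed path} if every step is an exchange, a transfer, or either of the two, respectively.
A path is EF$k$ if all of its allocations, including the endpoints, are EF$k$.

We need two tools from discrepancy theory.
The first is the Sylvester--Hadamard matrix.
For every power of two $q$, this is a matrix $H\in\{-1,1\}^{q\times q}$ whose first row consists of ones and which satisfies $\|Hz\|_2=\sqrt q\,\|z\|_2$ for all $z$.
Its other rows sum to zero.
The second tool is the theorem of \citet{Spencer85}, in its rounding form \citep{LSV86}.
The algorithmic statement follows by iterating the partial coloring algorithm of \citet{LM15}, or its deterministic version by \citet{LRR17}.

\begin{theorem}[Spencer's theorem]\label{thm:spencer}
There is an absolute constant $C$ with the following property.
Given integers $h\ge q\ge1$, a matrix $V\in[-1,1]^{h\times q}$, and $x\in[0,1]^q$, one can compute in polynomial time a vector $y\in\{0,1\}^q$ with $\|V(y-x)\|_\infty\le C\sqrt{q\ln(3h/q)}$.
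\end{theorem}

All constants hidden in asymptotic notation are absolute.

\section{Exchanges}\label{sec:exchanges}

Let $\kappa(n,\Delta)$ be the least $k$ such that, in every instance with $n$ agents, any two EF1 allocations with a common size vector of spread at most $\Delta$ are joined by an EF$k$ exchange path.
In this section, we show that $\kappa(n,\Delta)=\Theta(\sqrt n+\Delta)$.

\subsection{Lower Bounds}

Our first construction has an agent who only counts goods.
Her bundle cannot be much smaller than any other bundle, and this limits how much the other agents may like its contents.

\begin{lemma}\label{lem:bias}
Suppose that $u_1(g)=1$ and $u_i(g)=1+\beta_i(g)$ for all $g\in M$, where $\beta_i:M\to[-1,1]$ vanishes outside a set $J$.
Then every EF$k$ allocation $\cX$ satisfies
\[
\beta_i(X_1)\le 3k+|X_i\cap J|.
\]
\end{lemma}

\begin{proof}
The EF$k$ condition for agent $1$ gives $|X_i|\le|X_1|+k$.
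No good is worth more than $2$ to agent $i$, so her EF$k$ condition gives
\[
|X_1|+\beta_i(X_1)-2k\le |X_i|+\beta_i(X_i)\le |X_1|+k+|X_i\cap J|.\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:sqrt}
For each $n\ge15$, there is an instance with $n$ agents and utilities in $\{0,1,2\}$, together with two envy-free allocations of spread $0$, such that every EF$k$ mixed path between them has $k>\sqrt n/36$.
This remains true if a step may be any reallocation that takes at most $\lceil n/32\rceil$ goods out of each bundle.
\end{theorem}

\begin{proof}
Let $q$ be the largest power of two with $2q-1\le n$.
Then $q\ge8$ and $q>n/4$, so $q/8\ge\lceil n/32\rceil$.
The goods are a set $J$ of size $q$, which indexes the columns of the Hadamard matrix $H$, and $(n-1)q$ \emph{coins}.
Everyone has utility $1$ for each coin.
For each row $a\in\{2,\dots,q\}$, choose two agents other than agent $1$ as its \emph{observers}, using different agents for different rows.
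One of them has utility $1+H_{ag}$ for each $g\in J$, and the other has utility $1-H_{ag}$.
All remaining agents, including agent $1$, have utility $1$ for every good.

In $\cA$, agent $1$ holds $J$ and every other agent holds $q$ coins.
Obtain $\cB$ by interchanging the bundles of agents $1$ and $2$.
Every agent values each of these bundles at $q$, so both allocations are envy-free.

Take an EF$k$ path from $\cA$ to $\cB$, and let $\cX$ be its first allocation in which $y:=|J\setminus X_1|\ge q/8$.
Then $y\le q/4$.
Put $S=X_1\cap J$ and $z=H\one_S$.
Since $z_1=|S|=q-y$, we have
\[
\sum_{a=2}^q z_a^2=q|S|-|S|^2=y(q-y).
\]
Apply Lemma~\ref{lem:bias} to the observer of row $a$ whose sign agrees with that of $z_a$.
This gives $|z_a|\le3k+y_a$, where $y_a$ is the number of goods of $J$ that she holds.
As $\sum_a y_a\le y$, the triangle inequality yields
\[
\sqrt{y(q-y)}-y\le 3k\sqrt q.
\]
The left side is concave in $y$ and exceeds $q/6$ at both $y=q/8$ and $y=q/4$.
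Hence $k>\sqrt q/18>\sqrt n/36$.
\end{proof}

The spread is a separate obstacle.
The instances of \citet[Thm.~3.1]{FS26} that have no EF$k$ exchange path have spread at most $15k+8$, so $\kappa(n,\Delta)=\Omega(\Delta)$ for every $n\ge2$.
With four or more agents, a small example gives the coefficient $1$.

\begin{theorem}\label{thm:spread}
For all $n\ge4$ and $\Delta\ge1$, we have $\kappa(n,\Delta)\ge\Delta$.
\end{theorem}

\begin{proof}
The goods are $g_1,\dots,g_{n-1}$ and $\Delta+1$ coins.
Each agent $i<n$ has utility $1$ for each coin and $\Delta+1$ for $g_i$.
Agents $1,2,3$ also have utility $\Delta+1$ for $g_2,g_3,g_1$, respectively.
All other utilities are zero.
In $\cA$, agent $n$ holds the coins and each agent $i<n$ holds $g_i$.
The allocation $\cB$ differs only in that agents $1,2,3$ hold $g_2,g_3,g_1$.
Both allocations are envy-free and have spread $\Delta$.

Consider any exchange in $\cA$.
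If agent $n$ takes no part in it, then one participant is left with utility $0$, and she envies agent $n$ until all $\Delta+1$ coins are removed.
If agent $n$ exchanges with agent $i$, then $i$ is left with utility $1$, while $n$ holds $\Delta+1$ goods that are each worth at least $1$ to $i$.
In neither case is the result EF$(\Delta-1)$.
\end{proof}

\subsection{Upper Bound}

Our main theorem shows that these two obstacles determine the worst case.

\begin{theorem}\label{thm:main}
Let $k\ge0$, and let $\cA$ and $\cB$ be EF$k$ allocations with a common size vector of spread $\Delta$.
Then $\cA$ and $\cB$ are joined by an EF$(k+\Delta+O(\sqrt d))$ exchange path, which can be computed in polynomial time.
\end{theorem}

The difficulty is that EF$k$ is one-sided.
It excuses a few extra goods in another agent's bundle, but it does not excuse even one missing good in an agent's own bundle.
It is therefore not enough to stay close to the line segment between $\cA$ and $\cB$.

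Instead, we shrink all bundles of $\cA$ at a common rate, and distribute the released goods by round-robin.
As a parameter $t$ falls from $1$ to $0$, each agent retains at least a fraction $t$ of the utility of her original bundle.
To every other agent, the retained part is worth at most a fraction $t$ of that bundle, once $\Delta+O(\sqrt d)$ goods are ignored.
We do the same from $\cB$, and the two paths are easy to join when the retained parts are small.
The next three lemmas deal with the released goods, and the two after them show how to shrink a bundle.

\paragraph{Distributing the pool.}
For each agent, fix a strict ranking of $M$ that is consistent with her utilities.
A \emph{list} is a sequence $(p_1,\dots,p_L)$ of distinct goods.
Position $a$ is \emph{owned} by the agent congruent to $a$ modulo $n$, and she receives the entry $p_a$.
Given a set $E$ of \emph{marked} positions, the list is \emph{greedy outside $E$} if, for all unmarked positions $a<b$, the owner of $a$ ranks $p_a$ above $p_b$.
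Every set of goods has exactly one ordering that is greedy with no marks, namely the order in which round-robin picks it.
The \emph{completion} of a partial allocation is obtained by distributing its pool according to this list.

The following two lemmas are variants, with several marks, of the ``forced pick'' argument of \citet{FS26}.

\begin{lemma}\label{lem:list}
Suppose that a list is greedy outside $E$, and that distinct agents $i$ and $j$ own $e_i$ and $e_j$ marked positions.
After at most $1+e_i+e_j$ of $j$'s entries are removed, agent $i$ values the rest of them no more than her own unmarked entries.
\end{lemma}

\begin{proof}
Match each position of $j$ other than her first to the nearest earlier position of $i$.
This matching is injective.
Remove $j$'s first entry, her marked entries, and her entries matched to marked positions.
Agent $i$ ranks each remaining entry below the unmarked entry to which it is matched.
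\end{proof}

\begin{lemma}\label{lem:repair}
Suppose that a list of length $L$ is greedy outside $E\cup\{a\}$.
With at most $L$ swaps of two entries, it can be made greedy outside $E$ in such a way that every intermediate list is greedy outside $E\cup\{a'\}$ for some position $a'$.
\end{lemma}

\begin{proof}
Disregard the positions in $E$ throughout.
Call a position \emph{settled} if its owner ranks its entry above all later entries.
If all positions are settled, we are done.
Otherwise, let $b$ be the first unsettled position, and let $b'>b$ hold the later entry that the owner of $b$ ranks highest.
The pair $(b,b')$ violates the greedy condition, so $a\in\{b,b'\}$.

Swap the entries at $b$ and $b'$.
All positions up to and including $b$ are now settled.
The positions after $b$, other than $b'$, differ from $a$ and keep their entries.
Hence the new list is greedy outside $E\cup\{b'\}$, and we can repeat with $b'$ in place of $a$.
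The first unsettled position advances with each swap.
\end{proof}

We use two operations on partial allocations.
In a \emph{release}, every agent puts one of her goods into the pool.
In a \emph{replacement}, one agent swaps one of her goods with a good in the pool.

\begin{lemma}\label{lem:complete}
Let $\cR$ and $\cR'$ be EF$k$ partial allocations whose pool sizes are multiples of $n$, and suppose that $\cR'$ arises from $\cR$ by a release or a replacement.
Then their completions are joined by an EF$(k+5)$ exchange path and by an EF$(k+7)$ transfer path.
Both paths can be computed in polynomial time.
\end{lemma}

\begin{proof}
Start with the greedy list of the pool of $\cR$.
For a release, append $n$ marked positions, and put each agent's released good into the new position that she owns.
No good changes hands.

For a replacement in which agent $j$ gives up $g$ and obtains $g'$, the pool is nonempty, so $j$ owns a position.
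If necessary, swap $g'$ into such a position.
Mark the old and new positions of $g'$, and then write $g$ in the list in place of $g'$.
In this last step no good changes hands; we merely regard $g'$, rather than $g$, as part of $j$'s partial bundle.

In both cases, the current allocation is now the union of $\cR'$ and a list of its pool.
Eliminate the marks one after another by Lemma~\ref{lem:repair}.
This ends at the completion of $\cR'$.
Each swap of entries is an exchange or leaves the allocation unchanged.
No agent ever owns more than two marked positions, so the list always induces an EF5 partial allocation by Lemma~\ref{lem:list}.
The path is therefore EF$(k+5)$.

To obtain a transfer path, carry out each exchange as two transfers.
After the first of them, one agent has lost an entry and another has gained it.
Treat the lost entry as marked in Lemma~\ref{lem:list}, and remove the gained entry from its new holder.
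This requires at most two further removals.
\end{proof}

\paragraph{Shrinking a bundle.}
Let $G$ be a nonempty finite set, and let $W$ be a family of at most $r$ nonnegative weight functions on $G$ that includes the constant function $1$.
We identify subsets of $G$ with their indicator vectors.
For $w\in W$, $x\in[0,1]^G$, and an integer $k\ge0$, define
\[
w^{[k]}(x)=\min\{w\cdot(x-z): 0\le z\le x,\ \|z\|_1\le k\}.
\]
The minimum is attained by removing mass from the heaviest elements first.
For a set $S$, it is the weight that remains after the $\min\{k,|S|\}$ heaviest elements are deleted.
For $t\in[0,1]$, call the pair $(x,t)$ \emph{$k$-accurate} if
\[
w^{[k]}(x)\le t\,w(G)\quad\text{and}\quad w^{[k]}(\one-x)\le(1-t)\,w(G)\qquad\text{for all }w\in W.
\]
We will use three properties of this definition.
\begin{itemize}
\item[(P1)] The $k$-accurate pairs form a convex set. Indeed, $w^{[k]}$ is convex, as one sees by averaging the vectors $z$.
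\item[(P2)] If $(S,t)$ is $k$-accurate and $|S\triangle S'|\le q$, then $(S',t)$ is $(k+q)$-accurate.
\item[(P3)] If $(S,t)$ is $k$-accurate, then $|S|$ is within $k$ of $t|G|$. This is the case $w=1$.
\end{itemize}

Put $h=5r$ and $e(q)=\lceil C\sqrt{q\ln(3h/q)}\,\rceil$ for $0<q\le h$, with $C$ as in Theorem~\ref{thm:spencer}.
The function $e$ is nondecreasing.
The next lemma treats heavy and light elements separately, an idea that \citet{MS22} used for fair division among groups.

\begin{lemma}\label{lem:round}
Let $(x,t)$ be $k$-accurate, where $x$ has at most $q$ fractional coordinates and $1\le q\le h$.
Let $v\in[-1,1]^G$.
One can compute in polynomial time a set $S$ that agrees with $x$ on its integral coordinates, such that $(S,t)$ is $(k+2e(q)+1)$-accurate and $|v\cdot(\one_S-x)|\le e(q)$.
\end{lemma}

\begin{proof}
Write $e=e(q)$, fix $w\in W$, and order $G$ by nonincreasing weight.
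Let $T$ be the shortest prefix with $x(T)\ge k+e$, or let $T=G$ if there is none.
In both cases $x(T)\le k+e+1$.
Let $\theta$ be the smallest weight in $T$.
Form two rows with entries in $[0,1]$.
The first is $\one_T$.
The second is $0$ on $T$ and $w/\theta$ outside $T$, or is identically zero if $\theta=0$.

Do this for every $w\in W$, do the same with $\one-x$ in place of $x$, and add the row $v$.
There are at most $4r+1\le h$ rows.
Apply Theorem~\ref{thm:spencer} to the fractional coordinates of $x$ to obtain a set $S$ whose error in each row is at most $e$.

For $w$ and $T$ as above, we get $|S\cap T|\le k+2e+1$, so $w^{[k+2e+1]}(S)\le w(S\setminus T)$.
If $T=G$, the right side is zero.
Otherwise,
\[
w(S\setminus T)\le\sum_{g\notin T}w(g)x_g+e\theta\le w^{[k]}(x).
\]
The last inequality holds because the heaviest $k$ units of mass of $x$ can all be taken from $T$, which leaves at least $e$ units in $T$, each of weight at least $\theta$.
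Thus $w^{[k+2e+1]}(S)\le t\,w(G)$ in both cases.
The rows formed from $\one-x$ give the corresponding bound for $G\setminus S$.
\end{proof}

A \emph{walk} is a finite sequence of pairs $(S,t)$ from $(\emptyset,0)$ to $(G,1)$, in which each step either inserts or deletes one element with $t$ fixed, or increases $t$ with $S$ fixed.
The first step in the next proof adapts the proof of the Steinitz lemma by \citet{GS80}, which by itself gives an error linear in $r$.
Allowing deletions lets us reduce the error to $O(\sqrt r)$.

\begin{lemma}\label{lem:walk}
There is an integer $D=O(\sqrt r)$, depending only on $r$, such that a walk consisting of $D$-accurate pairs exists and can be computed in polynomial time.
\end{lemma}

\begin{proof}
Let $s=|G|$.
We first construct vectors $x^0=0,x^1,\dots,x^s$.
Write $O_a=\{g:x^a_g=1\}$ and $U_a=\{g:x^a_g>0\}$.
Given $x^{a-1}$, let $x^a$ be a vertex of the polytope
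\[
\Bigl\{x\in[0,1]^G:\ w\cdot x=\tfrac as\,w(G)\text{ for }w\in W,\quad x_g=1\text{ for }g\in O_{a-1}\Bigr\}.
\]
The polytope is nonempty, since it contains $x^{a-1}+(\one-x^{a-1})/(s-a+1)$.
A vertex has at most $r$ fractional coordinates, and the coordinates of $x^a$ sum to $a$.
Hence $a-r\le|O_a|\le a$ and $x^s=\one$.
Since $O_{a-1}\subseteq O_a$, we obtain $|O_a\setminus O_{a-1}|\le r+1$ and
\begin{equation}\label{eq:close}
|(U_{a-1}\cup U_a)\setminus O_{a-1}|\le 3r+1\le h.
\end{equation}

Each pair $(x^a,a/s)$ is $0$-accurate.
Rounding it by Lemma~\ref{lem:round} gives a $(2e(h)+1)$-accurate pair $(S_a,a/s)$ with $O_a\subseteq S_a\subseteq U_a$.
We have $S_0=\emptyset$ and $S_s=G$.
By~\eqref{eq:close}, consecutive sets differ in at most $h$ elements.

Next, we refine this sequence in rounds.
Suppose that all current pairs are $k$-accurate, and let $(S,t)$ and $(S',t')$ be consecutive pairs with $q:=|S\triangle S'|>6e(h)$.
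Their midpoint is $k$-accurate by (P1), and its vector has exactly $q$ fractional coordinates.
Round it by Lemma~\ref{lem:round} with $v=\one_{S'}-\one_S$, and insert the resulting pair $(Z,(t+t')/2)$ between the two.
The new pair is $(k+2e(q)+1)$-accurate.
Since $S\cap S'\subseteq Z\subseteq S\cup S'$, we have
\[
|Z\triangle S|=v\cdot(\one_Z-\one_S)\in[q/2-e(q),\,q/2+e(q)]
\quad\text{and}\quad
|Z\triangle S'|=q-|Z\triangle S|.
\]
Both numbers are at most $2q/3$.
A round consists of doing this for all such consecutive pairs.

After $\rho$ rounds, consecutive sets differ in at most $\max\{(2/3)^\rho h,\,6e(h)\}$ elements.
The refinement therefore stops after $O(\log h)$ rounds, with $s\cdot h^{O(1)}$ pairs.
All of them are $k^*$-accurate for
\[
k^*=2e(h)+1+\sum_{\rho=0}^{\lfloor\log_{3/2}h\rfloor}\bigl(2e((2/3)^\rho h)+1\bigr).
\]
Since $e((2/3)^\rho h)\le 1+C\sqrt h\,(2/3)^{\rho/2}\sqrt{\rho+2}$, we have $k^*=O(\sqrt h)$.

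Finally, between consecutive pairs $(S,t)$ and $(S',t')$, change the elements of $S\triangle S'$ one at a time and then raise $t$ to $t'$.
By (P2), all pairs of the resulting walk are $D$-accurate for $D=k^*+6e(h)$.
\end{proof}

We can now combine the two parts.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $D$ be given by Lemma~\ref{lem:walk} for $r=d+2$.
Put $\sigma=\min_j s_j$, $\ell^*=\max\{0,\sigma-2D\}$, and $K=k+\Delta+4D+1$.
Call a partial allocation \emph{small} if each agent $j$ has exactly $s_j-\ell^*$ goods.
Its bundles have at most $\Delta+2D$ goods, so it is EF$K$, and its pool has $n\ell^*$ goods.

We claim that $\cA$ can be turned into a small partial allocation by releases and replacements, through EF$K$ partial allocations.
If $\ell^*=0$, then $\cA$ is already small, so assume that $\sigma>2D$.

For $i,j\in N$, let $T_{ij}$ consist of the $\min\{k,s_j\}$ goods of $A_j$ that are most valuable under $u_i$, with ties broken by a common order.
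Let $w_{ij}$ be the function on $A_j$ that is zero on $T_{ij}$ and equals $u_i$ elsewhere.
Since $\cA$ is EF$k$,
\begin{equation}\label{eq:start}
w_{ij}(A_j)\le u_i(A_i).
\end{equation}
For each $j$, apply Lemma~\ref{lem:walk} to $G=A_j$ with the family consisting of the functions $w_{ij}$, the restriction of $u_j$, and the constant $1$.
This family has at most $d+2$ members.

By (P1), a step that changes $t$ can be subdivided freely.
We may thus assume that the $n$ walks use the same values of $t$, and that these include all multiples of $1/\sigma$ in $[0,1]$.
Run the walks backwards and interleave them.
This gives a sequence of states $(S_1,\dots,S_n,t)$, starting at $(A_1,\dots,A_n,1)$, in which every pair $(S_j,t)$ is $D$-accurate.
Each step lowers $t$ or changes one set by one element.

We also keep a counter $\ell$, initially $0$.
Whenever $(1-t)\sigma-2D$ reaches $\ell+1$, we increase $\ell$ by one in a separate step.
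The final value of the counter is $\ell^*$, and whenever $\ell>0$ we have
\begin{equation}\label{eq:counter}
(1-t)\sigma-2D-1\le\ell\le(1-t)\sigma-2D.
\end{equation}
In each state, put $a_j=s_j-\ell-|S_j|$.
Let $R_j$ consist of $S_j$ and the $a_j$ goods of $A_j\setminus S_j$ that agent $j$ ranks highest; call the latter her \emph{extra goods}.
If $\ell=0$, then $\cR=\cA$.
If $\ell>0$, then (P3) and~\eqref{eq:counter} give
\begin{equation}\label{eq:extra}
D\le(1-t)(s_j-\sigma)+D\le a_j\le(1-t)(s_j-\sigma)+3D+1\le\Delta+3D+1.
\end{equation}
As $a_j\le|A_j\setminus S_j|$, the partial allocation $\cR$ is well defined.
Its pool has $n\ell$ goods.

We check that $\cR$ is EF$K$ when $\ell>0$.
By~\eqref{eq:extra}, agent $i$ retains her $D$ favorite goods of $A_i\setminus S_i$.
Hence $u_i(A_i\setminus R_i)\le u_i^{[D]}(A_i\setminus S_i)\le(1-t)u_i(A_i)$, that is,
\[
u_i(R_i)\ge t\,u_i(A_i).
\]
Now remove from another bundle $R_j$ its extra goods, its goods in $T_{ij}$, and the (up to) $D$ goods of $S_j$ that are heaviest under $w_{ij}$.
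By~\eqref{eq:extra}, at most $K$ goods are removed.
By accuracy and~\eqref{eq:start}, agent $i$ values the remainder at no more than
\[
w_{ij}^{[D]}(S_j)\le t\,w_{ij}(A_j)\le t\,u_i(A_i)\le u_i(R_i).
\]

It remains to see how $\cR$ changes in a step.
Lowering $t$ has no effect.
Increasing $\ell$ makes each agent drop her lowest-ranked extra good, which is a release.
Inserting a good $g$ into $S_j$ decreases $a_j$ by one.
If $g$ was an extra good, then $R_j$ is unchanged.
Otherwise, $g$ was in the pool, and it replaces $j$'s lowest-ranked extra good.
Deleting a good from $S_j$ is the reverse operation.
This proves the claim.

Apply the claim to both $\cA$ and $\cB$, obtaining small partial allocations $\cR$ and $\cR'$.
While they differ, choose $j$ and goods $g\in R_j\setminus R'_j$ and $g'\in R'_j\setminus R_j$, and swap the locations of $g$ and $g'$ in $\cR$.
This keeps $\cR$ small and increases $\sum_j|R_j\cap R'_j|$, so at most $m$ swaps are needed.
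If $g'$ was in the pool, the swap is a replacement.
Otherwise, the pool is unchanged, and the two completions differ by a single exchange.

Finally, pass to completions along the whole sequence from $\cA$ to $\cB$, and apply Lemma~\ref{lem:complete} to each release and replacement.
The result is an EF$(K+5)$ exchange path, and every part of the construction takes polynomial time.
\end{proof}

Since an EF1 allocation of spread $0$ need not be envy-free, $\kappa(n,\Delta)$ is always at least $1$.
Together with the lower bounds above, this gives the following.

\begin{corollary}\label{cor:kappa}
For all $n\ge2$ and $\Delta\ge0$, we have $\kappa(n,\Delta)=\Theta(\sqrt n+\Delta)$.
\end{corollary}

\subsection{Computational Complexity}

A particular instance may admit a much fairer path than Theorem~\ref{thm:main} guarantees.
We show that recognizing such instances is intractable.
We reduce from the following problem.
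\citet[Thm.~3.1]{Ohsaka23} established its hardness under a hypothesis that was subsequently proved by \citet{HO24} and by \citet{GKMRW}.

\begin{theorem}[Gap 3-SAT reconfiguration]\label{thm:gapsat}
There are constants $\varepsilon>0$ and $\lambda\in\mathbb N$ for which the following problem is PSPACE-hard.
The input is a formula with $c$ clauses of exactly three literals, in which each variable occurs at most $\lambda$ times, together with two satisfying assignments.
Consider the sequences that lead from one assignment to the other by flipping one variable at a time.
The task is to distinguish the case that some sequence consists of satisfying assignments from the case that every sequence contains an assignment violating more than $\varepsilon c$ clauses.
\end{theorem}

Our reduction amplifies this gap with a Hadamard matrix, following the idea that \citet{CNN11} used to prove hardness of discrepancy minimization.

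\begin{theorem}\label{thm:hard}
There is a constant $\delta>0$ such that, given two EF1 allocations of spread $0$, it is PSPACE-hard to distinguish between the following cases:
\begin{itemize}
\item[(a)] they are joined by an EF1 exchange path;
\item[(b)] every EF$k$ mixed path between them has $k>\delta\sqrt n$.
\end{itemize}
This holds even if all utilities are positive integers bounded by a constant.
\end{theorem}

\begin{proof}
Take an instance from Theorem~\ref{thm:gapsat}.
We may assume that every variable occurs in the formula and that $c$ exceeds a sufficiently large constant.
For each clause, introduce two slack bits $z_1,z_2$ and the equation
\[
(\text{number of true literals})+z_1+z_2=3.
\]
Every satisfying assignment extends uniquely to a solution with $z_1\ge z_2$ in each clause.
Let $J$ be the set of all variables and slack bits, so $|J|\le5c$.
Let $S^*\subseteq J$ be the set on which the extensions of the two given assignments differ.

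For $S\subseteq J$, flip the bits in $S$ in the extension of the first assignment, and let $f(S)\in\mathbb Z^c$ record the left side minus the right side of each equation.
The equations are affine and $f(\emptyset)=0$.
Thus $f(S)=\sum_{g\in S}f(g)$ for integer vectors $f(g)$ with $\|f(g)\|_1\le\lambda$.
Also, $f(S^*)=0$.

Consider sequences of sets from $\emptyset$ to $S^*$ that change one element at a time.
In the first case of Theorem~\ref{thm:gapsat}, some such sequence has $\|f(S)\|_1\le\lambda$ throughout: after each flip of a variable, restore the affected equations one by one by adjusting their slack bits.
In the second case, every such sequence contains a set with $\|f(S)\|_2>\sqrt{\varepsilon c}$, because the equation of a violated clause cannot hold.

Let $q$ be the power of two with $c\le q<2c$, pad the vectors $f(g)$ with zeros to length $q$, and let $H$ be the Hadamard matrix of order $q$.
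Put $\gamma=\sqrt{\varepsilon/2}/(2\lambda)$ and $L=\lceil10/\gamma\rceil$.
The goods are the elements of $J$ and a supply of coins, each worth $1$ to everyone.
The agents are as follows.
\begin{itemize}
\item Agent $1$ has utility $1$ for every good. She initially holds a coin $c_g$ for each $g\in J$.
\item Each $g\in J$ has a \emph{keeper}, with utility $1$ for every good. She initially holds $g$ and $|J|-1$ coins.
\item For each row $a$ of $H$ and each sign, there are $L$ \emph{observers}. Such an observer $i$ has utility $1+\beta_i(g)$ for $g\in J$, where $\beta_i(g)=\pm(Hf(g))_a/(2\lambda)$. She initially holds $|J|$ coins.
\end{itemize}
There are $n=1+|J|+2Lq\le(2L+6)q$ agents.
All utilities lie in $[1/2,3/2]$, and they become integers when multiplied by $2\lambda$.
Let $\cX(S)$ be obtained from the initial allocation by exchanging $g$ with $c_g$ for every $g\in S$.
The two endpoints are $\cX(\emptyset)$ and $\cX(S^*)$.

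We claim that $\cX(S)$ is EF1 whenever $\|f(S)\|_1\le\lambda$.
Agent $1$ and the keepers have no envy, since all bundles have the same size.
An observer values her own bundle at $|J|$ and every other bundle at no more than $|J|+1/2$.
Each good is worth at least $1/2$ to her, so the claim follows.
Hence both endpoints are EF1, and the first case of Theorem~\ref{thm:gapsat} implies (a).

Now assume the second case, and take an EF$k$ mixed path between the endpoints.
In each step, the set $S=X_1\cap J$ gains at most one element and loses at most one element.
By splitting the steps that do both, we see that some allocation $\cX$ on the path has $\|f(S)\|_2\ge\sqrt{\varepsilon c}-\lambda$.
For each row $a$, consider the $L$ observers whose sign agrees with that of $(Hf(S))_a$, and let $y_a$ be the least number of goods of $J$ held by one of them.
Then $\sum_a y_a\le|J|/L\le5q/L$, and Lemma~\ref{lem:bias} gives $|(Hf(S))_a|/(2\lambda)\le3k+y_a$.
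Taking Euclidean norms, we obtain
\[
\gamma q-\frac{\sqrt q}{2}\le\frac{\sqrt q\,\|f(S)\|_2}{2\lambda}\le3k\sqrt q+\frac{5q}{L}\le3k\sqrt q+\frac{\gamma q}{2}.
\]
Therefore $k\ge(\gamma\sqrt q-1)/6$.
Since $q$ is sufficiently large and $n\le(2L+6)q$, statement (b) holds for a suitable constant $\delta>0$.
\end{proof}

For EF1 endpoints of spread $0$, Theorem~\ref{thm:main} approximates the least feasible $k\ge1$ within a factor $O(\sqrt n)$.
By Theorem~\ref{thm:hard}, no polynomial-time algorithm achieves a factor $o(\sqrt n)$ unless $\mathrm{P}=\mathrm{PSPACE}$.
There is also a consequence for path lengths, because a short path is a certificate that (b) fails.
Unless $\mathrm{NP}=\mathrm{PSPACE}$, the existence of an EF1 path does not guarantee even an EF$\lfloor\delta\sqrt n\rfloor$ path of polynomial length.

\section{Transfers}\label{sec:transfers}

When goods can be transferred, the endpoints no longer need to have the same size vector.

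\subsection{General Allocations}

The dependence on the spread can be removed by padding with worthless goods, a device also used by \citet[App.~A]{IKSY24}.
Padding alone would give a mixed path, and splitting an arbitrary exchange into two transfers can destroy EF$k$.
The exchanges in our construction, however, can be split safely.

\begin{theorem}\label{thm:transfer}
Any two EF$k$ allocations are joined by an EF$(k+O(\sqrt d))$ transfer path, which can be computed in polynomial time.
\end{theorem}

\begin{proof}
Add $(n-1)m$ dummy goods that are worth zero to everyone, and distribute them so that every bundle in both allocations has $m$ goods.
This changes neither $d$ nor the EF$k$ property.
Follow the proof of Theorem~\ref{thm:main} with $\Delta=0$, using the transfer paths of Lemma~\ref{lem:complete}.
The only exchanges that remain are between two bundles of a small partial allocation.
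Carry out each of them as two transfers.
In between, every partial bundle has at most $2D+1$ goods and the pool is distributed by round-robin, so the allocation is EF$(2D+2)$.
Finally, delete the dummy goods and the steps that move them.
\end{proof}

By Theorem~\ref{thm:sqrt}, this is tight: the least $k$ that guarantees an EF$k$ path between any two EF1 allocations is $\Theta(\sqrt n)$, both for transfer paths and for mixed paths.

\subsection{Efficient Allocations}

The endpoints in Theorem~\ref{thm:sqrt} leave gains from trade unused, and the lower bound depends on this.
An allocation is \emph{fractionally Pareto optimal (fPO)} if no fractional division of the goods makes some agent better off and no agent worse off.
For such allocations, bundles can be shrunk by comparing prices, in the spirit of the price-based EF1 condition of \citet{BKV18}.

\begin{theorem}\label{thm:fpo}
Any two allocations that are EF1 and fPO are joined by an EF3 mixed path of length $O(m^2)$.
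\end{theorem}

\begin{proof}
It suffices to join such an allocation $\cA$ to the round-robin allocation of $M$.
Being fPO, $\cA$ maximizes the total utility among the fractional divisions that give each agent $i$ at least $u_i(A_i)$.
By linear programming duality, there are multipliers $\mu_i\ge0$ such that $\cA$ maximizes $\sum_i(1+\mu_i)u_i$ among all fractional divisions.
Rescale each $u_i$ by $1+\mu_i$, which affects neither fairness nor round-robin.
Now every good $g$ is held by an agent who values it at $p(g):=\max_i u_i(g)$.

Order each bundle arbitrarily, and start from $\cR=\cA$.
For nonempty $R_j$, let $R_j^-$ be $R_j$ without its last good.
Repeatedly choose a nonempty bundle that maximizes $p(R_j^-)$, and move its last good to the pool, until all bundles are empty.
The maximum in this rule never increases.

Every partial allocation in this process is EF1.
For an agent who has lost nothing, this holds because the other bundles have only shrunk.
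If agent $i$ has lost a good, then $p(R_i)$ equals the maximum at the time of her latest loss.
Hence $u_i(R_i)=p(R_i)\ge p(R_j^-)\ge u_i(R_j^-)$ for every nonempty $R_j$.

When a good enters the pool, append it to the greedy list in a marked position, transferring it to the owner of that position if necessary.
Then eliminate the mark by Lemma~\ref{lem:repair}, using at most $m$ exchanges.
There is never more than one mark, so the list induces an EF2 partial allocation by Lemma~\ref{lem:list}.
The path is therefore EF3, and it ends at the round-robin allocation.
\end{proof}

\section{Conclusion and Future Work}

We have shown that the relaxation of EF1 needed to guarantee reachability is $\Theta(\sqrt n+\Delta)$ goods under exchanges and $\Theta(\sqrt n)$ goods under transfers.
Paths that meet these bounds can be computed efficiently.
For equal bundle sizes, approximating the best relaxation for a given instance within a factor $o(\sqrt n)$ is PSPACE-hard.

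Some questions remain.
Our paths have polynomial length, and we do not know whether $O(m)$ steps suffice for the same fairness guarantee.
We also do not know whether EF3 can be improved in Theorem~\ref{thm:fpo}, or whether a constant bound holds for endpoints that are only Pareto optimal among integral allocations.
Finally, our results do not address the question of \citet{IKSY24} about reachability under maximin share fairness.

\appendix

\section{Chores}\label{app:chores}

Suppose now that the items are chores.
Agent $i$ has an additive cost function $c_i\ge0$, and $d$ is the number of distinct cost functions.
A partial allocation $\cR$ is EF$k$ if for all $i,j$ there is $T\subseteq R_i$ with $|T|\le k$ and $c_i(R_i\setminus T)\le c_i(R_j)$.

When a bundle of goods shrinks, only its owner needs an exact lower bound on its value.
When a bundle of chores shrinks, all the other agents need one.
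This changes the answer from order $\sqrt n$ to order $n$.

\begin{theorem}\label{thm:choreslow}
For each $n\ge3$, there is an instance with chores and two envy-free allocations of spread $0$ such that every EF$k$ mixed path between them has $k\ge(n-2)/2$.
\end{theorem}

\begin{proof}
There are special chores $g_2,\dots,g_n$ and $(n-1)^2$ ordinary chores.
An ordinary chore costs $1$ to everyone, and every chore costs $1$ to agent $1$.
Agent $i\ge2$ has cost $n-1$ for $g_i$ and cost $0$ for the other special chores.
In $\cA$, agent $1$ holds the special chores and everyone else holds $n-1$ ordinary chores.
Obtain $\cB$ by interchanging the bundles of agents $1$ and $2$.
Each of these bundles costs $n-1$ to every agent.

On an EF$k$ path, let $\cX$ be the first allocation in which agent $1$ lacks a special chore, say $g_i$.
She still holds the other $n-2$ special chores, so $c_i(X_1)=|X_1|-(n-2)$.
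Every chore in $X_i$ costs at least $1$ to agent $i$, so $|X_i|-k\le|X_1|-(n-2)$.
The condition for agent $1$ gives $|X_1|-k\le|X_i|$.
Adding these inequalities yields $2k\ge n-2$.
\end{proof}

\begin{theorem}\label{thm:choresup}
Any two EF$k$ allocations of chores are joined by an EF$(k+O(d))$ transfer path.
If they have a common size vector of spread $\Delta$, then they are also joined by an EF$(k+\Delta+O(d))$ exchange path.
Both paths can be computed in polynomial time.
\end{theorem}

\begin{proof}
Let the agents rank chores by increasing cost.
In the proof of Lemma~\ref{lem:list}, match each position of $i$ other than her last to the next position of $j$.
This shows that, after removing at most $1+e_i+e_j$ of her own entries, agent $i$ finds the rest no more costly than $j$'s unmarked entries.
Lemmas~\ref{lem:repair} and~\ref{lem:complete} therefore hold for chores as well.

We replace Lemma~\ref{lem:walk} by the following walk, built from the sets $O_a$ and $U_a$ in its proof.
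In stage $a=1,\dots,s$, grow $U_{a-1}$ to $U_{a-1}\cup U_a$ one element at a time, raise $t$ from $(a-1)/s$ to $a/s$, and shrink the set to $U_a$ one element at a time.
Put $D=3r+1$.
By~\eqref{eq:close}, every pair $(S,t)$ in stage $a$, including those obtained by subdividing the change of $t$, satisfies
\begin{equation}\label{eq:sandwich}
O\subseteq S,\qquad |S\setminus O|\le D,\qquad w(O)\le t\,w(G)\le w(S)\quad\text{for all }w\in W,
\end{equation}
where $O=O_{a-1}$.
In particular, $|S|$ is within $D$ of $t|G|$.

Now follow the proof of Theorem~\ref{thm:main} with $r=d+2$ and this value of $D$.
Let $T_j$ consist of agent $j$'s $\min\{k,s_j\}$ costliest chores in $A_j$.
For $G=A_j$, use the family consisting of all cost functions, the function $c_j$ set to zero on $T_j$, and the constant $1$.
Define the counter $\ell$ and the bundles $R_j\supseteq S_j$ as before.
Inequality~\eqref{eq:extra} and the description of the steps as releases and replacements remain valid.

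To check fairness when $\ell>0$, remove from $R_i$ its extra chores, its chores in $T_i$, and the chores in $S_i\setminus O$, where $O$ is given by~\eqref{eq:sandwich} for $(S_i,t)$.
At most $k+\Delta+4D+1$ chores are removed.
For each $j$, the remainder costs agent $i$ at most
\[
t\,c_i(A_i\setminus T_i)\le t\,c_i(A_j)\le c_i(S_j)\le c_i(R_j).
\]
Small partial allocations are again EF$(\Delta+2D)$, and they are joined in the same way.
This gives the exchange path.
The transfer path follows by adding chores of cost zero, as in the proof of Theorem~\ref{thm:transfer}.
\end{proof}

\end{document}
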